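# Continuous cohomology and smooth Ext-groups of arbitrary topological groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fust proved that the continuous cohomology of a locally profinite group with smooth coefficients is an Ext-group in the category of smooth representations. We replace local profiniteness by a necessary and sufficient condition, degree by degree: the vanishing of the small-scale Vietoris homology of the group. The criterion holds for every topological group when cohomology is computed on the nerve. It holds for continuous cochains for, among others, all countable groups and all second countable zero-dimensional groups. We also prove that the cohomology of the nerve is unchanged on passing to a dense subgroup. As a result, for a countable topological group, Fust's comparison map can be $H^*(\pi_1X,-)\to H^*(X,-)$ for any countable connected complex $X$.

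## 1. Introduction

Let $k$ be a commutative ring and $G$ a Hausdorff topological group. Let $\mathrm{Sm}(G)$ be the category of $k[G]$-modules in which every vector has open stabilizer, and write $\mathrm{Ext}_G$ for Ext in this category. For $\pi\in\mathrm{Sm}(G)$ there are natural maps

$$\mathrm{Ext}^i_G(\mathbf 1,\pi)\xrightarrow{\ \kappa\ }H^i_{\rm cts}(G,\pi)\xrightarrow{\ \eta\ }H^i(BG,\pi).$$

The middle group is defined by continuous cochains. The last is the sheaf cohomology of the nerve $BG$ with coefficients in the sheaf $\underline\pi$ attached to $\pi$ (see §2).

The map $\eta$ is bijective under the following condition.

> **(Z)** For every $n$, every open cover of $G^n$ is refined by a partition into open sets.

Locally profinite groups satisfy (Z). So does any zero-dimensional group whose finite powers are Lindelöf, because a countable clopen cover can be made disjoint. This includes all countable groups and all second countable or $\sigma$-compact zero-dimensional groups.

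### Previous results

Emerton showed that $\kappa$ is bijective for compact groups and asked about the non-compact case [Em, §2.2]. Fust proved that $\kappa$ is bijective for all locally profinite groups [Fu, Theorem 1.1].

For locally profinite groups there is a version with solid coefficients, due to Anschütz and Le Bras [AL]; see also [Bo, Appendix B]. The most general such theorem I know is Brink's [Br, Theorem 3.5.9]. It identifies continuous cohomology with Ext of solid modules for finite products of groups of three types:

- groups homotopy equivalent to a coproduct of compact Hausdorff spaces;
- groups homotopy equivalent to a locally contractible space;
- locally connected, locally compact groups.

A totally disconnected space is a retract of any space homotopy equivalent to it. So the totally disconnected groups in this class are again the locally profinite ones.

The theory $H^*(BG,-)$ has been compared with other theories by Wigner [Wi], Flach [Fl] and Austin–Moore [AM], mainly for locally compact groups.

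All of these results give sufficient conditions, and I know of no earlier converse. The Stacks Project [St] has asked for an example in which $\kappa$ is not bijective.

### New results

Throughout, $U$ and $V$ denote symmetric open neighbourhoods of $1$. The *Vietoris complex* $R_U=R_U(G)$ is the simplicial set with

$$(R_U)_m=\{(x_0,\dots,x_m)\in G^{m+1}: x_i^{-1}x_j\in U\text{ for all }i,j\}.$$

For $N\ge0$, consider the condition

> **(V$_N$)** For every $U$ there is $V\subset U$ such that $H_q(R_V;k)\to H_q(R_U;k)$ is zero for $1\le q\le N$.

**Theorem A.** *For every topological group $G$ and every $N\geq 0$, the following are equivalent.*

*(a) $G$ satisfies* (V$_N$).

*(b) For every open subgroup $H$ and every $\pi\in\mathrm{Sm}(H)$, the map $\mathrm{Ext}^i_H(\mathbf 1,\pi)\to H^i(BH,\pi)$ is bijective for $i\le N+1$.*

*(c) For all $\sigma,\pi\in \mathrm{Sm}(G)$, the map $\mathrm{Ext}^i_G(\sigma,\pi)\to\mathrm{Ext}^i_{BG}(\underline\sigma,\underline\pi)$ is bijective for $i\le N+1$.*

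*If $G$ satisfies* (Z), *they are also equivalent to:*

*(d) For every open subgroup $H$ and every $\pi\in\mathrm{Sm}(H)$, the map $\kappa:\mathrm{Ext}^i_H(\mathbf 1,\pi)\to H^i_{\rm cts}(H,\pi)$ is bijective for $i\le N+1$.*

*When these conditions hold, the maps are injective in degree $N+2$.*

If $U$ is a subgroup, then $R_U$ is a disjoint union of contractible simplicial sets. So Fust's theorem is a special case of (a)$\Rightarrow$(d).

Let $D^b_G(\mathrm{pt})$ be the equivariant derived category of a point, consisting of bounded complexes on $BG$ with cohomology sheaves of the form $\underline\pi$. By (c) and dévissage, $D^b(\mathrm{Sm}(G))\to D^b_G(\mathrm{pt})$ is an equivalence exactly when (V$_N$) holds for all $N$.

**Theorem B.** *Let $\Lambda$ be a dense subgroup of any topological group $G$, with the induced topology. Restriction $\mathrm{Sm}(G)\to\mathrm{Sm}(\Lambda)$ is an equivalence, and*
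$$H^i(BG,\pi)\xrightarrow{\sim}H^i(B\Lambda,\pi)$$
*for all $i$ and $\pi$. In particular, $H^i_{\rm cts}(\Lambda,\pi)\cong H^i(BG,\pi)$ if $\Lambda$ satisfies* (Z).

A group is *non-archimedean* if its open subgroups form a neighbourhood basis of $1$. Examples are the infinite symmetric group and $\mathrm{GL}_n(K)$ for any non-archimedean valued field $K$, such as $\mathbb C_p$.

**Theorem C.**

1. *For every non-archimedean group, $\kappa$ and $\eta$ are bijective in all degrees.*
2. *Let $k=\mathbb Z$, and let $\Lambda$ be a dense subgroup of a locally compact group $L$. Then $\Lambda$ satisfies* (V$_N$) *for all $N$ if and only if it satisfies* (V$_3$), *if and only if $L$ has no nontrivial compact connected subgroup.*
3. *Let $\Lambda$ be a countable dense subgroup of a Lie group $L$. Then $\mathrm{Ext}^*_\Lambda(\mathbf 1,\pi)=H^*(\pi_0L,\pi)$, whereas $H^*_{\rm cts}(\Lambda,\pi)$ is the singular cohomology of the classifying space of $L$ with coefficients in $\pi$.*
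4. *For every countable connected simplicial complex $X$, there is a countable topological group $\Lambda$ such that $\mathrm{Sm}(\Lambda)$ is the category of $k[\pi_1X]$-modules and $\kappa$ is the natural map $H^*(\pi_1X,\pi)\to H^*(X,\pi)$.*

For example, with the Euclidean topologies, (3) gives isomorphisms of graded groups

$$H^*_{\rm cts}(\mathbb Q/\mathbb Z,\mathbb Z)\cong\mathbb Z[c_1],\qquad H^*_{\rm cts}(\mathrm{SL}_n(\mathbb Q),\mathbb F_2)\cong\mathbb F_2[w_2,\dots,w_n],$$

where $\deg c_1=2$ and $\deg w_i=i$. In both cases the corresponding higher Ext-groups vanish. On the other hand, $\kappa$ is bijective for $\mathbb Q$, which is locally isomorphic to $\mathbb Q/\mathbb Z$.

Taking $X=S^d$ in (4) shows that $\kappa$ can fail to be bijective in exactly one prescribed degree $d\ge2$. Section 6 also gives a complete metrizable counterexample.

The main new ingredient is a spectral sequence valid for every topological group (Theorem 3.2). It uses Alexander–Spanier cochains. Double complexes of germs of cochains also occur in [FW]. The assertion about $\kappa$ in C(1) is a direct adaptation of Fust's argument.

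For groups that are neither non-archimedean nor satisfy (Z), our criterion concerns $H^*(BG,-)$, and we make no claim about continuous cochains.

## 2. Preliminaries

### Smooth coinduction

For a $k$-module $A$, let $I(A)=I_G(A)$ consist of the functions $G\to A$ that are right invariant under some open subgroup. The action is $(gf)(x)=f(xg)$.

The functor $I$ is exact and is right adjoint to the forgetful functor. Hence

$$\mathrm{Ext}^i_G(\sigma,I(A))=\mathrm{Ext}^i_k(\sigma,A).\tag{1}$$

In particular, $I(A)$ is injective when $A$ is, and every smooth representation embeds in such an injective. Restriction to an open subgroup $H$ preserves injectives, because its left adjoint $k[G]\otimes_{k[H]}-$ is exact.

**Lemma 2.1.** *Let $T^*$ be a cohomological $\delta$-functor on $\mathrm{Sm}(G)$ with $T^0=\mathrm{Hom}_G(\sigma,-)$. The canonical maps $\mathrm{Ext}^i_G(\sigma,-)\to T^i$ are bijective for $i\le r$ if and only if $T^i(I(A))=0$ for $1\le i\le r$ and all injective $A$. In that case the map is injective for $i=r+1$.*

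*Proof.* Necessity is clear. For sufficiency, choose $0\to\pi\to I(A)\to\pi'\to0$ with $A$ injective. For $i\ge1$, the cokernel of $T^{i-1}(I(A))\to T^{i-1}(\pi')$ injects into $T^i(\pi)$, with equality if $i\le r$. For Ext, equality holds for all $i\geq1$. Now induct on $i$. ∎

### The nerve

Put $[n]=\{0,\dots,n\}$, $E_n=G^{[n]}$ and $B_n=G\backslash E_n\cong G^n$, where $G$ acts by left translation. The map $g\mapsto(g_0,[g])$ is a homeomorphism $E_n\cong G\times B_n$. The $B_n$ form a simplicial space $BG$.

A sheaf on $BG$ is a family of sheaves of $k$-modules $\mathcal F_n$ on $B_n$, with compatible maps $(\alpha^*)^{-1}\mathcal F_{n'}\to\mathcal F_n$ for order-preserving $\alpha:[n']\to[n]$. Its cohomology is computed by

$$R\Gamma(BG,\mathcal F)=\mathrm{Tot}_{n,t}\ \Gamma(B_n,\mathcal G^t\mathcal F_n),$$

where $\mathcal G^\bullet$ is the Godement resolution [De, §5.2]. This is an exact functor from sheaves to complexes in degrees $\ge0$. We extend it to complexes of sheaves by totalization. There is a spectral sequence

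$$E_1^{n,t}=H^t(B_n,\mathcal F_n)\Longrightarrow H^{n+t}(BG,\mathcal F).\tag{2}$$

For $\pi\in\mathrm{Sm}(G)$ and $O\subset B_n$ open, let $\underline\pi_n(O)$ be the module of continuous $G$-equivariant maps from the preimage of $O$ in $E_n$ to the discrete module $\pi$.

For $v\in\pi$ and $i\in[n]$, define a global section by $s_i(v)(g_0,\dots,g_n)=g_iv$. Then $s_0$ identifies the constant sheaf $\pi$ on $B_n$ with $\underline\pi_n$. The structure map of $\alpha$ sends $s_0(v)$ to $s_{\alpha(0)}(v)$. At the point $b=[g_0,\dots,g_n]$ we have

$$s_i(v)_b=s_0(g_0^{-1}g_iv)_b.\tag{3}$$

It follows that $\pi\mapsto\underline\pi$ is exact, fully faithful and compatible with direct sums.

Put $H^*(BG,\pi)=H^*(BG,\underline\pi)$. The row $t=0$ of (2) is the complex of homogeneous continuous cochains, and $\eta$ is the edge map. Under (Z), the functor $\Gamma(B_n,-)$ is exact, so $\eta$ is bijective.

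Both $H^*_{\rm cts}(G,-)$ and $H^*(BG,-)$ are $\delta$-functors on $\mathrm{Sm}(G)$, equal to $(-)^G$ in degree zero. The map $\kappa$ comes from the universality of Ext.

**Lemma 2.2.** *For an open subgroup $H$ and $\pi\in \mathrm{Sm}(G)$, we have $\mathrm{Ext}^i_{BG}(\underline{k[G/H]},\underline\pi)\cong H^i(BH,\pi)$.*

*Proof.* The sheaf $\underline{k[G/H]}$ is free on the sheaf of sets whose étalé space is
$$Y_n=G\backslash(E_n\times G/H)=H\backslash E_n.$$
So the left side is the cohomology of the simplicial space $Y$, with coefficients in the sheaf of continuous $H$-equivariant $\pi$-valued functions.

Choose representatives for $H\backslash G$, including $1$. They give a continuous $H$-equivariant retraction $r:G\to H$. For an order-preserving $\epsilon:[n]\to[1]$, apply $r$ to those coordinates $i$ of $E_n$ with $\epsilon(i)=0$. These maps form a continuous $H$-equivariant simplicial homotopy between $r$ and the identity.

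Thus $BH\to Y$ induces a homotopy equivalence on each row of the $E_1$-page of (2), and hence an isomorphism on cohomology. ∎

## 3. The Vietoris spectral sequence

For a $k$-module $A$, put
$$\mathcal V^q(G,A)=\varinjlim_U H^q(R_U,A),$$
where the colimit is over shrinking $U$. The group $G$ acts by $(gc)(x_0,\dots,x_q)=c(x_0g,\dots,x_qg)$. If $c$ is defined on $R_U$, then $gc$ is defined on $R_{gUg^{-1}}$.

Two maps $R_V\to R_U$ defined on vertices are *contiguous* if the two images of each simplex together span a simplex. Contiguous maps are homotopic.

**Lemma 3.1.**

1. *The representation $\mathcal V^q(G,A)$ is smooth, and $\mathcal V^0(G,A)=I(A)$.*
2. (V$_N$) *holds if and only if $\mathcal V^q(G,A)=0$ for $1\le q\le N$ and all injective $A$.*
3. *An open subgroup $H$ satisfies* (V$_N$) *if and only if $G$ does.*

*Proof.* (1) If $V^3\subset U$ and $g\in V$, then $x\mapsto xg$ and the inclusion are contiguous maps $R_V\to R_U$. So the stabilizer of a class defined on $R_U$ contains $V$ and is open. The $0$-cocycles on $R_U$ are the functions that are right invariant under the open subgroup generated by $U$.

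(2) For injective $A$ we have $H^q(R_U,A)=\mathrm{Hom}_k(H_q(R_U;k),A)$, which gives one implication. For the other, embed $H_q(R_U;k)$ in an injective $A$. The resulting class vanishes on $R_V$ exactly when $H_q(R_V;k)\to H_q(R_U;k)$ is zero.

(3) For $U\subset H$, the complex $R_U(G)$ is the disjoint union of the left translates $gR_U(H)$, for $g\in G/H$. ∎

**Theorem 3.2.** *For every topological group $G$ and every $k$-module $A$, there is a complex $\mathcal K=\mathcal K_G(A)$ of sheaves on $BG$, in degrees $\geq0$, such that*

*(i) $\mathcal H^q(\mathcal K)\cong\underline{\mathcal V^q(G,A)}$ for all $q$;*

*(ii) the cohomology of $R\Gamma(BG,\mathcal K)$ is $A$, concentrated in degree $0$.*

*Consequently there is a first-quadrant spectral sequence*
$$E_2^{p,q}=H^p(BG,\mathcal V^q(G,A))\tag{4}$$
*whose abutment vanishes in positive degrees.*

*Proof.* **Construction.** Let $Z_{n,m}=G^{[n]\times[m]}$ be the space of matrices $(z_{ij})$, with $G$ acting by left translation on all entries at once. Define $\delta:E_n\to Z_{n,m}$ by $\delta(g)_{ij}=g_i$. It induces a map $\bar\delta:B_n\to G\backslash Z_{n,m}$.

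Let $\mathcal F^{n,m}$ be the sheaf on $G\backslash Z_{n,m}$ whose sections over $W$ are *all* functions from the preimage of $W$ in $Z_{n,m}$ to $A$. No continuity or equivariance is imposed. Put
$$\mathcal K^{n,m}=\bar\delta^{-1}\mathcal F^{n,m}.$$

We need more functoriality than the bisimplicial structure provides. Let $\mathcal I$ be the category whose objects are the pairs $(n,m)$ and whose morphisms $(n',m')\to(n,m)$ are the maps
$$\phi:[n']\times[m']\to[n]\times[m],\qquad \phi(i,j)=(\alpha(i),\beta(i,j)),$$
with $\alpha$ order-preserving and $\beta$ arbitrary.

Such a $\phi$ gives a continuous equivariant map $\phi^*:Z_{n,m}\to Z_{n',m'}$ satisfying $\phi^*\delta=\delta\alpha^*$. Pullback of functions therefore gives maps
$$(\alpha^*)^{-1}\mathcal K^{n',m'}\longrightarrow\mathcal K^{n,m},\tag{5}$$
compatible with composition in $\mathcal I$.

In particular, $\mathcal K^{\bullet,m}$ is a sheaf on $BG$ for each $m$, and these sheaves form a cosimplicial object. Let $\mathcal K$ be the associated complex. Its differential is the alternating sum of the maps induced by deleting a column.

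**Proof of (i).** Apply $E_n\cong G\times B_n$ to each column. This gives
$$Z_{n,m}\cong G^{m+1}\times B_n^{m+1},$$
where the first factor is row $0$ and $G$ acts only on that factor.

Fix $b=[g_0,\dots,g_n]\in B_n$, and let $O$ run through its open neighbourhoods. The images of the invariant open sets $(R_U)_m\times O^{m+1}$ form a neighbourhood basis of $\bar\delta(b)$. So the stalk at $b$ is
$$\mathcal K^{n,\bullet}_b=\varinjlim_{U,O}C^\bullet(R_U\times EO,A),$$
where $EO$ is the contractible simplicial set $[m]\mapsto O^{m+1}$. Restriction to $R_U\times\{b\}$ therefore gives an isomorphism
$$e_b:\mathcal H^q(\mathcal K^{n,\bullet})_b\xrightarrow{\sim}\mathcal V^q(G,A).$$
The matrices in $R_U\times\{b\}$ are those of the form $z_{ij}=x_jg_0^{-1}g_i$, with $(x_j)$ a simplex of $R_U$.

Let $v\in\mathcal V^q(G,A)$ be represented by a cocycle $c$ on $R_U$. Evaluating $c$ on row $i$ defines a function on an invariant open neighbourhood of $\delta(E_n)$ in $Z_{n,q}$. This gives a section $\rho_i(v)$ of $\mathcal H^q(\mathcal K^{n,\bullet})$. The formula for $z_{ij}$ shows that
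$$e_b(\rho_i(v)_b)=g_0^{-1}g_i\,v.$$
Hence $\rho_0$ identifies the constant sheaf $\mathcal V^q(G,A)$ with $\mathcal H^q(\mathcal K^{n,\bullet})$, and the sections $\rho_i$ satisfy the relation (3).

The isomorphism $s_0(v)\mapsto\rho_0(v)$ thus sends $s_i(v)$ to $\rho_i(v)$ for every $i$. The structure map of $\alpha$ sends $\rho_0(v)$ to $\rho_{\alpha(0)}(v)$. So these isomorphisms, for varying $n$, form an isomorphism of sheaves on $BG$.

**Proof of (ii).** By (5), for each $t$ the assignment
$$M^t(n,m)=H^t(B_n,\mathcal K^{n,m})$$
is a covariant functor on $\mathcal I$. Taking cohomology first in the Godement direction gives a spectral sequence
$$H^s(\mathrm{Tot}\,M^t(\bullet,\bullet))\Longrightarrow H^{s+t}R\Gamma(BG,\mathcal K).\tag{6}$$
By the Eilenberg–Zilber theorem [We, Theorem 8.5.1, dualized], the left side is the cohomology of the diagonal cosimplicial module $[n]\mapsto M^t(n,n)$.

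Consider the following morphisms of $\mathcal I$:
$$u_n:(n,0)\to(n,n),\quad (i,0)\mapsto(i,i),$$
$$w_n:(n,n)\to(n,0),\quad (i,j)\mapsto(i,0).$$
They are natural in $[n]$, and $w_nu_n=\mathrm{id}$. For an order-preserving $\epsilon:[n]\to[1]$, define an endomorphism of $(n,n)$ by
$$h_\epsilon(i,j)=\begin{cases}(i,j)&\text{if }\epsilon(i)=0,\\ (i,i)&\text{if }\epsilon(i)=1.\end{cases}$$
It preserves the first coordinate, so it lies in $\mathcal I$. For order-preserving $\alpha:[n']\to[n]$ we have
$$h_\epsilon\circ(\alpha\times\alpha)=(\alpha\times\alpha)\circ h_{\epsilon\alpha}.$$
The two constant maps $\epsilon$ give $\mathrm{id}$ and $u_nw_n$. So the $h_\epsilon$ form a cosimplicial homotopy between these two maps. Applying $M^t$, we find that $[n]\mapsto M^t(n,n)$ is homotopy equivalent to $[n]\mapsto M^t(n,0)$.

For $m=0$ the map $\bar\delta$ is the identity. Hence $\mathcal K^{n,0}$ is flasque, and its global sections are all functions $G^{n+1}\to A$. So $M^t(\bullet,0)=0$ for $t>0$. The complex $M^0(\bullet,0)$ is the cochain complex of the contractible simplicial set $[n]\mapsto G^{n+1}$. Now (6) gives (ii).

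Finally, (4) is the hypercohomology spectral sequence of $\mathcal K$. ∎

## 4. Proof of Theorem A

**(a)$\Rightarrow$(b).** Let $H$ be an open subgroup and $A$ an injective $k$-module. By Lemma 3.1, the rows $1\le q\le N$ of the spectral sequence (4) for $H$ vanish. The row $q=0$ is $H^*(BH,I_H(A))$. Since the abutment vanishes in positive degrees,
$$H^p(BH,I_H(A))=0\qquad(1\le p\le N+1),$$
and the differential $d_{N+2}$ is an isomorphism
$$\mathcal V^{N+1}(H,A)^H\xrightarrow{\sim}H^{N+2}(BH,I_H(A)).\tag{7}$$
Lemma 2.1 now gives (b).

**(b)$\Rightarrow$(a).** We induct on $N$. Condition (V$_0$) is empty. Let $N\ge1$, so that (V$_{N-1}$) holds by induction. By (7) with $N-1$ in place of $N$, followed by (b),
$$\mathcal V^N(H,A)^H\cong H^{N+1}(BH,I_H(A))=0\tag{8}$$
for every open subgroup $H$ and every injective $A$.

Fix $U$ and embed $H_N(R_U(G);k)$ in an injective module $A$. This embedding defines a class $v\in\mathcal V^N(G,A)$. Its stabilizer $H$ is open by Lemma 3.1. The restriction of $v$ to $\mathcal V^N(H,A)$ is $H$-invariant, so it vanishes by (8). Thus, for some $V\subset U\cap H$, the map
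$$H_N(R_V(H);k)\to H_N(R_U(G);k)$$
is zero.

The complex $R_V(G)$ is the disjoint union of left translates of $R_V(H)$, and left translations are automorphisms of $R_U(G)$. Hence $H_N(R_V(G);k)\to H_N(R_U(G);k)$ is zero. Together with (V$_{N-1}$), this gives (V$_N$).

**(b)$\Rightarrow$(c).** Let $J\in\mathrm{Sm}(G)$ be injective. Its restrictions to open subgroups are injective. So (b) and Lemma 2.2 give
$$\mathrm{Ext}^i_{BG}(\underline P,\underline J)=0\qquad(1\le i\le N+1)$$
whenever $P$ is a direct sum of modules $k[G/H]$ with $H$ open.

Any $\sigma$ fits into an exact sequence $0\to\sigma'\to P\to\sigma\to0$ with such a $P$. The map $\mathrm{Hom}_G(P,J)\to\mathrm{Hom}_G(\sigma',J)$ is onto, so $\mathrm{Ext}^1_{BG}(\underline\sigma,\underline J)=0$. For $2\le i\le N+1$, the group $\mathrm{Ext}^i_{BG}(\underline\sigma,\underline J)$ is a quotient of $\mathrm{Ext}^{i-1}_{BG}(\underline{\sigma'},\underline J)$, so it vanishes by induction on $i$. Now apply Lemma 2.1.

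**(c)$\Rightarrow$(b).** Let $J'\in\mathrm{Sm}(H)$ be injective. Embed $k[G]\otimes_{k[H]}J'$ in an injective $J\in\mathrm{Sm}(G)$. Then $J'$ embeds in $J|_H$ and is therefore a direct summand of it. By (c) and Lemma 2.2, $H^i(BH,J)=0$ for $1\le i\le N+1$. So the same holds for $J'$, and Lemma 2.1 gives (b).

Condition (Z) passes to open subgroups and makes $\eta$ bijective. This gives (b)$\Leftrightarrow$(d). Injectivity in degree $N+2$ is part of Lemma 2.1. ∎

## 5. Proof of Theorem B

**Step 1: smooth representations.** Let $H'$ be an open subgroup of $\Lambda$. It contains some $U\cap\Lambda$, so its closure $H$ in $G$ contains $U$ and is an open subgroup. Also $H\cap\Lambda=H'$, since $H'$ is closed in $\Lambda$. Hence $\Lambda/H'\to G/H$ is bijective.

So every continuous action of $\Lambda$ on a discrete set extends uniquely to a continuous action of $G$. By density, $\Lambda$-equivariant maps between such sets are $G$-equivariant. Applying this to addition, scalar multiplication and morphisms gives $\mathrm{Sm}(G)\simeq\mathrm{Sm}(\Lambda)$.

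**Step 2: Vietoris cohomology.** Write $R_U(\Lambda)$ for $R_{U\cap\Lambda}(\Lambda)$. Given $V^3\subset U$, choose a function $s:G\to\Lambda$ that is the identity on $\Lambda$ and satisfies $s(x)\in xV$. It defines the middle map in
$$R_V(\Lambda)\hookrightarrow R_V(G)\xrightarrow{s}R_U(\Lambda)\hookrightarrow R_U(G).$$
The composite of the first two maps is the inclusion. The composite of the last two is contiguous to the inclusion. Hence restriction is a $\Lambda$-equivariant isomorphism
$$\mathcal V^q(G,A)\xrightarrow{\sim}\mathcal V^q(\Lambda,A).\tag{9}$$

**Step 3: comparison.** We argue as in Zeeman's comparison theorem. Let $f:B\Lambda\to BG$ be the natural map, so that $f^{-1}\underline\pi=\underline{\pi|_\Lambda}$. Put
$$\Phi(\mathcal F)=\mathrm{Cone}\big(R\Gamma(BG,\mathcal F)\to R\Gamma(B\Lambda,f^{-1}\mathcal F)\big)[-1],\qquad T^p(\pi)=H^p\Phi(\underline\pi).$$
The functor $\Phi$ is exact. So $T^*$ is a $\delta$-functor on $\mathrm{Sm}(G)$, and it vanishes in negative degrees. We must show that $T^*=0$.

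Restriction of functions gives a map $f^{-1}\mathcal K_G(A)\to\mathcal K_\Lambda(A)$, which sends $\rho_0(v)$ to $\rho_0(v|_\Lambda)$. By (9) and Theorem 3.2(i), it is a quasi-isomorphism.

By Theorem 3.2(ii), the complexes $R\Gamma(BG,\mathcal K_G(A))$ and $R\Gamma(B\Lambda,\mathcal K_\Lambda(A))$ have cohomology only in degree zero. There the restriction map $I_G(A)^G\to I_\Lambda(A)^\Lambda$ is the identity of $A$. So $\Phi(\mathcal K_G(A))$ is acyclic, and we obtain a first-quadrant spectral sequence
$$E_2^{p,q}=T^p(\mathcal V^q(G,A))\Longrightarrow0.$$

Suppose that $T^{p'}=0$ for all $p'<p$. No nonzero differential enters or leaves $E^{p,0}$, so $T^p(I(A))=0$ for every $A$. Any $\pi$ embeds in some $I(A)$, and $T^p(\pi)\to T^p(I(A))$ is injective because $T^{p-1}=0$. Hence $T^p=0$, and the theorem follows by induction on $p$. ∎

## 6. Proof of Theorem C, and a Polish counterexample

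### Proof of C(1)

A non-archimedean group satisfies every (V$_N$), so $\eta\kappa$ is bijective by Theorem A. It remains to treat $\kappa$ without assuming (Z).

Let $C^n$ be the module of continuous maps $G^{n+1}\to\pi$, with $(gf)(x)=g\,f(g^{-1}x)$. Let $C^n_{\rm sm}$ be its submodule of smooth vectors. For $f\in C^n$, put
$$F(x)(y_1,\dots,y_n)=(xf)(1,y_1,\dots,y_n).$$
This identifies $C^n$ with the continuous maps $G\times G^n\to\pi$, with $G$ acting by right translation in $x$. If $F$ is right invariant under an open subgroup, then joint continuity is equivalent to continuity of each $F(x)$. Hence $C^n_{\rm sm}\cong I(C(G^n,\pi))$, which is acyclic for $\mathrm{Hom}_G(\mathbf 1,-)$ by (1).

We claim that $C^\bullet_{\rm sm}$ is a resolution of $\pi$. This is clear in degree zero. Let $f\in C^n_{\rm sm}$ be a cocycle with $n>0$. Choose an open subgroup $H$ that fixes $f$ and is so small that $f$ is constant on $H^{n+1}$. The constant value $v$ lies in $\pi^H$. With $r:G\to H$ as in Lemma 2.2, define
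$$(Pf)(x_0,\dots,x_{n-1})=\sum_{i=0}^{n-1}(-1)^if(rx_0,\dots,rx_i,x_i,\dots,x_{n-1}).$$
This cochain is continuous and fixed by $H$. The prism identity gives $dPf=f-r^*f=f-v$. The constant $\pi^H$-valued cochains form a complex that is exact in positive degrees. So $f$ is a coboundary in $C^\bullet_{\rm sm}$, which proves the claim.

Taking $G$-invariants gives $\mathrm{Ext}^*_G(\mathbf 1,\pi)\cong H^*_{\rm cts}(G,\pi)$. In particular, $H^{>0}_{\rm cts}$ vanishes on injectives, so $\kappa$ is bijective by Lemma 2.1. ∎

### Proof of C(2)

By van Dantzig's theorem, $L$ has an open subgroup $H$ with $H/H^0$ compact, where $H^0$ is the identity component. By (9) and Lemma 3.1, $\Lambda$ satisfies (V$_N$) if and only if $H$ does.

We use the Cartan–Malcev–Iwasawa theorem (see [Ab, Appendix]). It provides a compact subgroup $K\subset H$ containing a conjugate of every compact subgroup of $H$. It also provides a subset $E\cong\mathbb R^d$ containing $1$ such that multiplication $K\times E\to H$ is a homeomorphism. In particular $K/K^0\cong H/H^0$. Also, $K^0=1$ exactly when $L$ has no nontrivial compact connected subgroup.

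Open subgroups $H'\subset H$ correspond bijectively to open subgroups $K'=H'\cap K$ of $K$, and $\mathrm{Sm}(H')\simeq\mathrm{Sm}(K')$. The inclusion $K'\to H'$ is a homotopy equivalence. By (2) and the homotopy invariance of sheaf cohomology with constant coefficients,
$$H^*(BH',\pi)\cong H^*(BK',\pi).$$
So, by Theorem A, $H$ satisfies (V$_N$) if and only if $K$ does.

If $K^0=1$, then $K$ is profinite and satisfies every (V$_N$).

Conversely, suppose $K$ satisfies (V$_3$). For a compact group, the Lebesgue covering lemma identifies $\mathcal V^*$ with Alexander–Spanier cohomology, hence with Čech cohomology. So $\check H^q(K',\mathbb Q)=0$ for $1\le q\le3$ and all open subgroups $K'\subset K$. Their intersection is $K^0$, so by continuity of Čech cohomology the same vanishing holds for $K^0$.

If $K^0\neq1$, it is an inverse limit of nontrivial compact connected Lie groups along surjections. Each of these groups has nonzero rational $H^1$ or $H^3$. The surjections split on Lie algebras, so they are injective on rational cohomology. By continuity again, $\check H^1(K^0,\mathbb Q)$ or $\check H^3(K^0,\mathbb Q)$ is nonzero, a contradiction. ∎

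### Proof of C(3) and C(4)

Let $L$ be a Lie group, or a topological group that is a countable CW complex. Its identity component is open, so $\mathrm{Sm}(L)$ is the category of $k[\pi_0L]$-modules.

The spaces $L^n$ are locally contractible and hereditarily paracompact. Resolving $\underline\pi$ by sheaves of singular cochains therefore identifies $H^*(BL,\pi)$ with the cohomology of the double complex of singular cochains on the nerve. This is the singular cohomology of the classifying space of $L$ with local coefficients $\pi$.

A countable dense subgroup $\Lambda\subset L$ satisfies (Z), so Theorem B gives (3).

For (4), we use Milnor's theorem [Mi]: every countable connected simplicial complex $X$ is the base of a principal bundle with contractible total space, whose structure group $L$ is a countable CW complex. Thus $X$ is a classifying space for $L$, and $\pi_0L=\pi_1X$. The group $L$ is separable, so it has a countable dense subgroup $\Lambda$.

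By Theorem B, the source and target of $\kappa$ are $H^*(\pi_1X,-)$ and $H^*(X,-)$. Both $\kappa$ and the natural map are morphisms of $\delta$-functors extending the identity in degree zero. They agree by universality. ∎

### A Polish counterexample

**Proposition 6.1.** *For $k=\mathbb Z$, there is a zero-dimensional Polish abelian group $P$ such that $\kappa:\mathrm{Ext}^2_P(\mathbb Z,\mathbb Z)\to H^2_{\rm cts}(P,\mathbb Z)$ is not surjective.*

*Proof.* Let
$$\tilde P=\{(x_j)_{j\geq1}: x_j\in2^{-j}\mathbb Z,\ x_j\to0\},$$
a closed subgroup of the Banach space $c_0$. The norm takes only dyadic values on $\tilde P$, so $\tilde P$ is zero-dimensional. The integer sequences in $\tilde P$ form a discrete subgroup $P_0=\bigoplus_j\mathbb Z$, and $P=\tilde P/P_0$ is Polish.

The open set $\{x\in\tilde P:-1/3<x_j<2/3\text{ for all }j\}$ maps homeomorphically onto $P$. So $P$ is zero-dimensional and $\tilde P\to P$ has a continuous section. Pushing out this extension along the sum map $P_0\to\mathbb Z$ gives a class $e\in H^2_{\rm cts}(P,\mathbb Z)$.

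On the $j$-th coordinate subgroup $2^{-j}\mathbb Z/\mathbb Z$, the class $e$ restricts to that of the non-split extension $2^{-j}\mathbb Z$. The standard generators of these subgroups tend to $0$, so every open subgroup of $P$ contains one of the subgroups. Hence $e$ is nonzero on every open subgroup.

On the other hand, a class in $\mathrm{Ext}_P^2(\mathbb Z,\mathbb Z)$ is represented in an injective resolution $J^\bullet$ by an invariant element $dy$ with $y\in J^1$. It therefore vanishes on the open stabilizer of $y$. Since $\kappa$ commutes with restriction, $e$ is not in its image. ∎
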